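\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Tetragonal Prym curves]{The unirationality of the moduli space of tetragonal Prym curves}
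\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that \'etale double covers of tetragonal curves have a unirational moduli space in every genus.
\end{abstract}

\maketitle

\section{Introduction}

Curves of gonality at most five can be written down with free parameters, however large their genus, see \cite{AC}, \cite{Sch}. It is much harder to write down a curve together with a point of order two in its Jacobian. The moduli space $\cR_g$ of such \emph{Prym curves} $[C,\eta]$ is unirational for $g\leq 7$, see \cite{D2}, \cite{MM}, \cite{V1}, \cite{ILS}, \cite{FV1} and the survey \cite{V2}. It is uniruled for $g=8,9$ by \cite{FV1}, \cite{FV2}, and of general type for all large $g$ by \cite{FL}.

One can still hope for a parametrization in every genus when the gonality is small. Let $\cR^1_{g,d}\subseteq \cR_g$ be the closure of the locus where $C$ has a map of degree $d$ to $\bP^1$. For $d=2$, a point of order two is a partition of the branch points, so every component of $\cR^1_{g,2}$ is unirational. For $d=3$, the construction of Recillas \cite{R} turns a trigonal Prym curve into a tetragonal curve without level structure, and unirationality follows again. The case $d=4$ has a special place in the theory, since $\cR^1_{g,4}$ carries Donagi's tetragonal construction, which shows that the Prym map is not injective \cite{D1}, \cite{D3}. That construction leads from a tetragonal Prym curve to two others, so it does not remove the level structure. The variety $\cR^1_{g,4}$ equals $\cR_g$ for $g\leq 6$ and is irreducible of dimension $2g+3$ for $g\geq 7$. To our knowledge, its unirationality was open for $g\geq 7$. We settle this question.

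\begin{thm}\label{main}
For every $g\geq 3$, the moduli space $\cR^1_{g,4}$ of tetragonal Prym curves is unirational over $\bQ$.
\end{thm}

Consequently, the Prym varieties of tetragonal curves sweep out a unirational subvariety of $\cA_{g-1}$. Our parameter space carries a family of Prym curves, so those defined over $\bQ$ are Zariski dense in $\cR^1_{g,4}$. For $g=5,6$ one recovers the unirationality of $\cA_4$ and $\cA_5$ over $\bQ$, proved in \cite{LS}.

We work on Hurwitz spaces, where the same argument handles square roots of the pencil. For $\epsilon\in\{0,1\}$, let $\cH_g^{\epsilon}$ be the space of pairs $[f,\eta]$, where $f:C\rightarrow \bP^1$ is a simply branched cover of degree $4$ and genus $g$, and $\eta$ is a non-trivial line bundle with $\eta^{2}\cong f^*\cO_{\bP^1}(-\epsilon)$. The space $\cH_g^0$ parametrizes covers with monodromy group $W(D_4)$ whose local monodromies are reflections.

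\begin{thm}\label{hurwitz}
For $g\geq 3$ and $\epsilon\in\{0,1\}$, every irreducible component of $\cH_g^{\epsilon}$ is unirational.
\end{thm}

Taken together, the two values of $\epsilon$ give a statement about level structures on trigonal curves.

\begin{cor}\label{klein}
In every genus at least $4$, each irreducible component of the space of simply branched triple covers $T\rightarrow \bP^1$, endowed with a subgroup $\Gamma\subseteq \Pic(T)$ isomorphic to $(\bZ/2\bZ)^2$, is unirational.
\end{cor}

To prove Theorem \ref{hurwitz}, we map a general tetragonal curve to $\bP^1\times\bP^1$ using a second pencil $A$ of degree $\lfloor \frac{g+3}{2}\rfloor$. The rank $4$ bundle $f_*(\eta\otimes A)$ then has a quadratic form, which is singular only under the double points of the image. From it we build a symplectic bundle $\cW$ of rank $8$ on $\bP^1$, in which $f_*\eta$ is a Lagrangian subbundle. The bundle $\cW$ depends only on a configuration of points on a rational fourfold, one for each double point, and $[C,\eta]$ can be read off from the inclusion $f_*\eta\subseteq \cW$. The key fact is that these points can be moved \emph{freely} without destroying the Lagrangian subbundle. This requires $f_*\eta$ to be balanced, which we prove in Section \ref{sec:balanced} with the residue theorem. The parameter space is constructed in Section \ref{sec:construction}, and Section \ref{sec:dominance} shows that it dominates.

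Several ingredients have precedents. Describing a square root of a line bundle on a finite cover by a self-adjoint operator is the idea behind symmetric determinantal representations \cite{Be} and Wood's parametrization of ideal classes \cite{W}. Degeneracy loci of pairs of Lagrangian subbundles are studied in \cite{EPW}. The result of Section \ref{sec:balanced} is a Prym analogue of a theorem of Ballico \cite{Ba}, and its proof is an isomonodromy argument of the kind used in \cite{LL}.

\section{Preliminaries}

We work over $\bC$ unless we say otherwise. Throughout, $g\geq 3$ and $\epsilon\in\{0,1\}$ are fixed, and
$$n:=g+3,\qquad k:=\Bigl\lfloor \frac n2\Bigr\rfloor,\qquad N:=3k-n,\qquad m:=-k-\epsilon.$$
Thus $N\in\{k-1,k\}$. A vector bundle on $\bP^1$ is \emph{balanced} if the degrees of its line bundle summands differ by at most one. We write $\bigoplus_{j=1}^4\cO(l_j)$ for the balanced bundle of rank $4$ and degree $-n-2\epsilon$. Since $n\geq 2k$, we have $-l_j\geq \lfloor \frac{n+2\epsilon}{4}\rfloor\geq \lfloor\frac{k+\epsilon}{2}\rfloor$. Therefore
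\begin{equation}\label{degrees}
l_i-l_j\geq -1\quad \mbox{ and }\quad m-l_i-l_j\geq -1\qquad \mbox{ for all } i,j.
\end{equation}

\subsection{Square roots on tetragonal curves and their monodromy}\label{sub:monodromy}

Fix a coordinate $t$ on $\bA^1\subseteq\bP^1$. Let $\cH_g$ be the Hurwitz space of connected covers $f:C\rightarrow\bP^1$ of degree $4$ which are simply branched over $2n$ points of $\bA^1$ and unramified elsewhere. We do not divide by the automorphisms of $\bP^1$. This space is an irreducible finite \'etale cover of the configuration space of $2n$ points in $\bA^1$, and it carries a universal family \cite{Fu}. Set $H:=f^*\cO(1)$ and $\omega_f:=\omega_C\otimes H^{2}$. Then $\cH^{\epsilon}_g\rightarrow \cH_g$ is the finite \'etale cover whose fibre consists of the non-trivial line bundles $\eta$ with $\eta^2\cong H^{-\epsilon}$. In particular, $\cH^{\epsilon}_g$ is smooth.

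Choose an isomorphism $\eta^2\cong\cO_C(-\epsilon f^*\infty)$. The local sections of $\eta$ with square $1$ form an unramified double cover of $f^{-1}(\bA^1)$, which determines $\eta$. Hence $[f,\eta]$ is determined by its branch points and by a monodromy representation in the group of signed permutations of four letters. The monodromy around a branch point is the reflection in a root $e_i\pm e_j$ of $D_4$, lying over the transposition $(ij)\in S_4$. The monodromy around $\infty$ is $(-1)^{\epsilon}$. Conversely, every such representation which acts transitively on the four letters comes from a cover in $\cH_g$ and a square root of $H^{-\epsilon}$.

After changing the signs of the basis vectors, three of these reflections become transpositions generating $S_4$. If $\epsilon=0$, some other one lies outside $S_4$, because $\eta$ is non-trivial. The monodromy group is then $W(D_4)$. The Hurwitz space of $W(D_4)$-covers of $\bP^1$ with a given number of branch points, all having reflections as local monodromies, is irreducible \cite{BF}, \cite{K}. Hence $\cH^0_g$ is irreducible.

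\begin{lem}\label{transitive}
Let $\cK$ be a component of $\cH^{\epsilon}_g$. The \'etale cover $\cK^{\bullet}\rightarrow\cK$ parametrizing triples $[f,\eta,p]$, with $p$ a ramification point of $f$, is connected.
\end{lem}

\begin{proof}
Otherwise, the branch points of some $[f,\eta]\in\cK$ split into two non-empty sets $I$ and $J$ which are preserved by all loops in $\cK$. Choose a distinguished system of arcs from a base point to the branch points, with the arcs ending in $I$ coming first. Let $w_i$ be the corresponding reflections and $\tau_i\in S_4$ their images.

We claim that $\tau_i$ and $\tau_j$ commute whenever $i\in I$ and $j\in J$. Changing the other arcs by Hurwitz moves, we may assume that these two arcs are adjacent. If $\tau_i$ and $\tau_j$ do not commute, then $w_iw_jw_i=w_jw_iw_j$. The cube of the half twist exchanging the two points therefore fixes the monodromy representation. It lifts to a loop in $\cK$ which interchanges $i$ and $j$, and this contradiction proves the claim.

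The subgroups $\langle\tau_i:i\in I\rangle$ and $\langle\tau_j:j\in J\rangle$ thus commute and generate $S_4$. Each of them is normal and contains a transposition. Hence both equal $S_4$, which is absurd.
\end{proof}

\subsection{Tetragonal curves on conic bundles}

Let $U:=\bC^2$ and let $\bP(U)$ be the space of lines in $U$. Given $N$ points $(t_i,x_i)\in\bP^1\times\bP(U)$ with distinct $t_i$, we denote by $S$ the blow-up at these points, by $E_i$ the exceptional curves, and by
$$\pi:S\rightarrow\bP^1,\qquad x:S\rightarrow\bP(U)$$
the projections. We write $H:=\pi^*\cO(1)$ and $A:=x^*\cO(1)$, so that $A^{-1}\subseteq U\otimes\cO_S$, and we use the same letters for restrictions to curves. Suppose that
\begin{equation}\label{class}
C\in\bigl|4A+kH-2(E_1+\cdots+E_N)\bigr|
\end{equation}
is smooth and irreducible. Put $f:=\pi_{|C}$ and $D:=\sum D_i$, where $D_i:=E_{i|C}$ has degree two. By adjunction, $C$ has genus $3(k-1)-N=g$, and
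\begin{equation}\label{adjunction}
\omega_f\cong A^2\otimes H^k(-D),\qquad \cO_C(C)\cong\omega_f^2\otimes H^{-k}.
\end{equation}

\begin{prop}\label{model}
A general cover in $\cH_g$ is of this form.
\end{prop}

\begin{proof}
We use the structure theorem for quadruple covers \cite[Theorem 4.4]{CE}. Write $f_*\cO_C=\cO\oplus\cE^{\vee}$ and let $\cG$ be the kernel of $\Sym^2\cE\rightarrow f_*\omega_f^2$. The bundles $\cE$ and $\cG$ have ranks $3$ and $2$, and both have degree $n$. The curve $C$ is the zero scheme in $\operatorname{Proj}\Sym\cE$ of a section of $\Sym^2\cE\otimes\cG^{\vee}$. Conversely, such a section defines a quadruple cover with bundles $\cE$ and $\cG$, provided that its zero scheme is finite over $\bP^1$.

Take $\cE$ balanced and $\cG=\cO(n-k)\oplus\cO(k)$. For $n\geq 6$ we have $2\lfloor \frac n3\rfloor\geq n-k$, so $\Sym^2\cE\otimes\cG^{\vee}$ is globally generated. Let $\xi$ be the tautological class. By Bertini's theorem, a general section defines a smooth surface $S\in|2\xi-(n-k)H|$ and a smooth curve $C\subseteq S$ of class $2\xi-kH$. This curve is finite over $\bP^1$, since pairs of conics with a common component have codimension greater than one. It is connected, since $H^0(\cE^{\vee})=0$. The space of all smooth connected quadruple covers of genus $g$ is irreducible, with $\cH_g$ as a dense open subset, and being balanced is an open condition. So a general cover arises from a general section as above.

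As $S$ is smooth, its singular fibres are pairs of distinct lines, and they correspond to simple zeros of the discriminant. Their number is $2n-3(n-k)=N$. By adjunction $K_S=-\xi+(k-2)H$, hence
\begin{equation}\label{anticanonical}
C\sim-2K_S+(k-4)H.
\end{equation}
Contract one line in each singular fibre so as to obtain a Hirzebruch surface $\mathbb F_e$ with $e$ minimal. Suppose $e>0$. Then all $N$ image points lie on the negative section, for otherwise an elementary transformation would lower $e$. The strict transform $\Sigma$ of that section has $\Sigma^2=-e-N\leq -k$. Now (\ref{anticanonical}) gives $C\cdot\Sigma=2\Sigma^2+k<0$, which is impossible. Thus $e=0$, and (\ref{anticanonical}) becomes (\ref{class}).
\end{proof}

\subsection{Quadratic bundles and their modifications}\label{sub:quadratic}

By a \emph{quadratic bundle} we mean a rank $4$ bundle $V$ on $\bP^1$ with a perfect symmetric pairing $q:V\times V\rightarrow\cO(m)$. Its structure group reduces to the identity component of $GO_4$, because $\bP^1$ is simply connected. By Grothendieck's theorem \cite{G}, it reduces further to a maximal torus. Every quadratic bundle is therefore isometric to one of the countably many bundles
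$$V_{a,a'}:=\bigl(\cO(a)\oplus\cO(m-a)\bigr)\oplus\bigl(\cO(a')\oplus\cO(m-a')\bigr),\qquad a,a'\in\bZ,$$
with the sum of the two hyperbolic forms. Let $Q(V)$ be the variety of pairs $(t,\ell)$, where $t\in\bP^1$ and $\ell$ is an isotropic line in the fibre $V_t$. For $V=V_{a,a'}$, it is defined over $\bQ$ and birational over $\bQ$ to $(\bP^1)^3$.

Take $N$ points $(t_i,\ell_i)\in Q(V)$ with distinct $t_i$. Let $V^-\subseteq V$ be the sheaf of sections whose value at each $t_i$ is orthogonal to $\ell_i$. Let $V^+\supseteq V$ be the sheaf of sections having at most a simple pole at each $t_i$, with polar part in $\ell_i$. Then
\begin{equation}\label{pair}
q:V^+\times V^-\rightarrow\cO(m)\ \mbox{ is perfect,}\qquad V^+/V^-\cong\bigoplus_{i=1}^N\bC_{t_i}^{\oplus 2}.
\end{equation}
The second property uses that $\ell_i$ is isotropic.

\begin{lem}\label{lattice}
Let $V^-\subseteq V^+$ be rank $4$ bundles on $\bP^1$, and let $q$ be a symmetric form on their generic fibre such that (\ref{pair}) holds for distinct points $t_i$. Then $V^{\pm}$ arise as above from a quadratic bundle $V$ and isotropic lines $\ell_i$.
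\end{lem}

\begin{proof}
Let $\tau$ be a local parameter at $t_i$. Near $t_i$ we have $\tau V^+\subseteq V^-$, so $\tau q$ induces a symmetric form on the plane $(V^+/V^-)_{t_i}$. It is non-degenerate, because $V^-$ is the dual of $V^+$. Choose an isotropic line in each of these planes, and let $V\subseteq V^+$ be the preimage of their sum. Each line is its own orthogonal, so $q$ is perfect on $V$. Near $t_i$ we have $V^+=V+\cO\cdot\tau^{-1}v$, for a section $v$ of $V$ with $v(t_i)\neq 0$. By duality, $V^-$ consists of the sections of $V$ whose value at $t_i$ is orthogonal to $v(t_i)$. Since $v\in\tau V^+\subseteq V^-$, the line $\ell_i:=\bC v(t_i)$ is isotropic.
\end{proof}

\section{The splitting type of a square root on a general tetragonal curve}\label{sec:balanced}

Apart from Proposition \ref{model}, the only property of a general pair $[f,\eta]$ that we need is the following.

\begin{thm}\label{balanced}
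If $[f,\eta]$ is a general point of any component $\cK$ of $\cH^{\epsilon}_g$, then $f_*\eta$ is balanced, that is, $f_*\eta\cong\bigoplus_{j=1}^4\cO(l_j)$.
\end{thm}

\begin{proof}
By Riemann--Roch, $f_*\eta$ has degree $-n-2\epsilon$. Let $\cK_0\subseteq\cK$ be a dense open set on which its splitting type is constant, and let $l$ be the largest degree of a summand. The line bundle $L:=\eta\otimes H^{-l}$ satisfies
$$H^0(C,L)\neq 0,\qquad H^0(C,L\otimes H^{-1})=0.$$
We have to show that $H^1(C,L)=0$. Assume on the contrary that $H^0(C,\omega_C\otimes L^{-1})\neq 0$.

Fix an isomorphism $L^2\cong\cO_C(d\cdot f^*\infty)$, where $d=-\epsilon-2l$. Over $f^{-1}(\bA^1)$, call a local analytic frame $e$ of $L$ \emph{flat} if $e^2=1$. For $s\in H^0(C,L)$, write $s=\sigma e$ in a flat frame and set
$$\partial s:=\frac{d\sigma}{dt}\, e.$$
This is a well-defined meromorphic section of $L$, with at most simple poles at the ramification points of $f$. Near a point over $\infty$, the section $t^{d/2}e$ is a frame of $L$, and $\sigma=t^{d/2}h(1/t)$ with $h$ holomorphic. Hence $\partial s$ vanishes along $f^*\infty$.

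\medskip
\noindent{\bf Claim:} For every ramification point $p$ and all $s\in H^0(C,L)$ and $r\in H^0(C,\omega_C\otimes L^{-1})$, we have $\Res_p(r\,\partial s)=0$.
\medskip

Near $p$, write the cover as $t=t_0+z^2$. Replace it there by $t=t_0+\lambda+z^2$, leaving the rest of the cover and the flat frames unchanged. For small $\lambda$ this defines an arc in $\cK_0$. As $h^0(L)$ is constant along the arc, $s$ extends to a holomorphic family of sections $s_{\lambda}$. Let $\dot s$ be its derivative at $\lambda=0$, computed in flat frames with $t$ fixed. It is a holomorphic section of $L$ on $C\setminus\{p\}$. Near $p$ we have $s_{\lambda}=\sigma(\lambda,z)e$ with $z^2=t-t_0-\lambda$, so that
$$\dot s=\Bigl(\frac{\partial\sigma}{\partial\lambda}(0,z)-\frac{1}{2z}\frac{\partial\sigma}{\partial z}(0,z)\Bigr)e=\frac{\partial\sigma}{\partial\lambda}(0,z)\,e-\partial s.$$
The differential $r\dot s$ has no pole outside $p$. Its residue at $p$ is therefore zero, which proves the Claim.

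\medskip
By the Claim, at each ramification point $p$ one of the following holds:
\begin{enumerate}
\item[(i)] every $r\in H^0(C,\omega_C\otimes L^{-1})$ vanishes at $p$;
\item[(ii)] for every $s\in H^0(C,L)$, the section $\partial s$ is regular at $p$.
\end{enumerate}
Each condition defines a closed analytic subset of the preimage of $\cK_0$ in $\cK^{\bullet}$. This preimage is a connected manifold by Lemma \ref{transitive}. So one of the two conditions holds at \emph{all} ramification points.

In case (i) we obtain a non-zero section of $L^{-1}\otimes H^{-2}$, although this bundle has negative degree. In case (ii), take $s\neq 0$. Then $\partial s\in H^0(C,L\otimes H^{-1})=0$, so the rational function $s^2$ is a non-zero constant and $2\operatorname{div}(s)=d\cdot f^*\infty$. As $f^*\infty$ is reduced, $d$ is even and $L\cong H^{d/2}$. This means that $\epsilon=0$ and $\eta$ is trivial, which was excluded.
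\end{proof}

\section{Prym curves and Lagrangian subbundles I: a rational family}\label{sec:construction}

Fix $V=V_{a,a'}$. Let $B\subseteq\bigl(Q(V)\times\bP(U)\bigr)^N$ be the open set of configurations $(t_i,\ell_i,x_i)_{i=1}^N$ with distinct $t_i$. It is a rational variety. All constructions in this section are defined over $\bQ$.

\subsection{A symplectic bundle of rank eight}

A point of $B$ determines bundles $V^{\pm}$ as in Subsection \ref{sub:quadratic}. We set
\begin{equation}\label{defW}
\cW:=\ker\Bigl(U\otimes V^+\longrightarrow\bigoplus_{i=1}^N\,(U/x_i)\otimes(V^+/V^-)_{t_i}\Bigr).
\end{equation}
On its generic fibre we have the alternating form
$$\langle u\otimes w,\ u'\otimes w'\rangle:=\det(u,u')\,q(w,w').$$
If $u_1,u_2$ is a basis of $U$ with $u_1\in x_i$, then near $t_i$
\begin{equation}\label{localW}
\cW=(u_1\otimes V^+)\oplus(u_2\otimes V^-).
\end{equation}
Away from the points $t_i$ we have $\cW=U\otimes V$. By (\ref{pair}), the pairing $\cW\times\cW\rightarrow\cO(m)$ is therefore perfect. As the configuration varies, $V^{\pm}$ and $\cW$ form vector bundles on $B\times\bP^1$, since they are elementary modifications along the disjoint divisors $\{t=t_i\}$.

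We parametrize Lagrangian subbundles of $\cW$ one summand at a time. Put $Z_0:=B$ and $\Lambda_0:=0$. Suppose that $Z_{j-1}$ has been defined, together with a family of isotropic subbundles $\Lambda_{j-1}\subseteq\cW$ of rank $j-1$. Over the open subset of $Z_{j-1}$ where
\begin{equation}\label{vanishing}
H^1\bigl(\bP^1,\Lambda_{j-1}^{\perp}(-l_j)\bigr)=0,
\end{equation}
the spaces $H^0\bigl(\bP^1,\Lambda_{j-1}^{\perp}(-l_j)\bigr)$ form a vector bundle. Let $Z_j$ be the open subset of its total space where the induced map
$$\Lambda_j:=\Lambda_{j-1}\oplus\cO(l_j)\longrightarrow\cW$$
is injective on all fibres. The subbundle $\Lambda_j$ is again isotropic, because the form is alternating. Finally, set $Z:=Z_4$ and $\Lambda:=\Lambda_4$. Since $Z$ is obtained from $B$ by repeatedly passing to vector bundles and open subsets, we have shown:

\begin{prop}\label{rational}
The variety $Z$ is either empty, or smooth, geometrically irreducible and rational over $\bQ$. It carries a family of Lagrangian subbundles $\Lambda\subseteq\cW$ of degree $-n-2\epsilon$.
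\end{prop}

\subsection{The degeneracy curve}

A point of $B$ also determines the blow-up $S$ of $\bP^1\times\bP(U)$ at the points $(t_i,x_i)$. Away from the singular fibres of $\pi$, the bundle $A^{-1}\otimes\pi^*V$ is a Lagrangian subbundle of $\pi^*\cW=U\otimes\pi^*V$.

\begin{lem}\label{tautological}
This bundle extends to a Lagrangian subbundle $\cF\subseteq\pi^*\cW$ on all of $S$, and
$$c_1(\pi^*\cW/\cF)=4A+(2m+N)H-2\sum_{i=1}^NE_i.$$
\end{lem}

\begin{proof}
Let $\tau$ be a local parameter at $t_i$. By (\ref{pair}), we can write locally $V^+=V'\oplus V''$ and $V^-=V'\oplus\tau V''$, with $V'$ and $V''$ free of rank two. Then (\ref{localW}) reads
$$\cW=\bigl((\cO u_1\oplus\cO u_2)\otimes V'\bigr)\oplus\bigl((\cO u_1\oplus\cO\tau u_2)\otimes V''\bigr).$$
Let $y$ be the coordinate on $\bP(U)$ for which the tautological line is spanned by
$$u_1+yu_2=u_1+\frac y\tau\,(\tau u_2).$$
Near the fibre over $t_i$, the surface $S$ is the blow-up of the point $\tau=y=0$, so both $y$ and $y/\tau$ are morphisms to $\bP^1$. The tautological line thus extends to a line subbundle of each of $\cO_Su_1\oplus\cO_Su_2$ and $\cO_Su_1\oplus\cO_S\tau u_2$. These subbundles are $A^{-1}$ and $A^{-1}(-E_i')$, where $E_i'\sim H-E_i$ is the other component of the fibre. Locally, the extension is then
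$$\cF=\bigl(A^{-1}\otimes\pi^*V'\bigr)\oplus\bigl(A^{-1}(-E_i')\otimes\pi^*V''\bigr).$$
It is Lagrangian by continuity. Comparing it with $A^{-1}\otimes\pi^*V^+$ and using $\deg V^+=2m+N$, we find $c_1(\cF)=-4A+(2m+N)H-2\sum E_i'$. The formula follows, because $\deg\cW=4m$.
\end{proof}

The same local description is valid in families, so $\cF$ is a subbundle on the total space of the surfaces $S$ over $B$. For a point of $Z$, consider the map of rank $4$ bundles
$$\phi:\pi^*\Lambda\longrightarrow\pi^*\cW/\cF.$$
As $2m+N+n+2\epsilon=k$, its determinant is a section of $\cO_S(4A+kH-2\sum E_i)$. This is the linear system (\ref{class}).

\begin{prop}\label{square}
Suppose that $\det\phi$ defines a smooth irreducible curve $C$, and let $f:=\pi_{|C}$. Then $\kappa:=\ker(\phi_{|C})$ is a line subbundle of $f^*\Lambda$, and $(\kappa\otimes\omega_f)^2\cong H^{-\epsilon}$.
\end{prop}

\begin{proof}
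A point where $\phi$ has corank at least two would be a singular point of $C$. So $\phi$ has corank one along $C$, and both $\kappa$ and $\theta:=\operatorname{coker}\phi$ are line bundles on $C$. Restricting the sequence $0\rightarrow\pi^*\Lambda\rightarrow\pi^*\cW/\cF\rightarrow\theta\rightarrow0$ to $C$ gives
$$\kappa\cong\mathcal Tor_1^{\cO_S}(\theta,\cO_C)\cong\theta\otimes\cO_C(-C).$$
On the other hand, $\kappa$ is the intersection of the two Lagrangian subbundles $f^*\Lambda$ and $\cF_{|C}$, so their sum is $\kappa^{\perp}$. Hence $\theta\cong f^*\cW/\kappa^{\perp}\cong\kappa^{-1}\otimes H^m$. Using (\ref{adjunction}), we conclude that
$$\kappa^2\cong H^m\otimes\cO_C(-C)\cong\omega_f^{-2}\otimes H^{m+k}=\omega_f^{-2}\otimes H^{-\epsilon}.$$
\end{proof}

Let $Z^{\circ}_{a,a'}\subseteq Z$ be the open subset where $C$ is smooth and irreducible, $f$ belongs to $\cH_g$, and $\kappa\otimes\omega_f$ is non-trivial. Over it, $\phi$ has constant rank on the smooth total space of the curves $C$, so the kernels $\kappa$ form a line bundle on that space. We obtain a morphism
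$$\psi_{a,a'}:Z^{\circ}_{a,a'}\longrightarrow\cH^{\epsilon}_g,\qquad z\longmapsto[f,\ \kappa\otimes\omega_f].$$
At this stage we do not know that any of the varieties $Z^{\circ}_{a,a'}$ is non-empty.

\section{Prym curves and Lagrangian subbundles II: dominance}\label{sec:dominance}

We now run the construction backwards, starting from a curve.

\begin{thm}\label{inverse}
Let $[f,\eta]\in\cH^{\epsilon}_g$. Assume that $f$ comes from a curve $C\subseteq S$ as in (\ref{class}) and that $f_*\eta$ is balanced. Then $[f,\eta]$ lies in the image of $\psi_{a,a'}$ for some $a,a'\in\bZ$.
\end{thm}

Before proving this, we deduce the two theorems stated in the Introduction.

\begin{proof}[Proof of Theorems \ref{main} and \ref{hurwitz}]
Let $\cK$ be a component of $\cH^{\epsilon}_g$. By Proposition \ref{model} and Theorem \ref{balanced}, the hypotheses of Theorem \ref{inverse} hold on a dense open subset of $\cK$. This subset is thus covered by the images of the countably many morphisms $\psi_{a,a'}$. These images are constructible and $\bC$ is uncountable, so one of them contains a dense open subset of $\cK$. The corresponding variety $Z^{\circ}_{a,a'}$ is irreducible and rational by Proposition \ref{rational}. Hence $\cK$ is unirational.

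Now take $\epsilon=0$. The space $\cH^0_g$ is irreducible and dominates $\cR^1_{g,4}$, so some $Z^{\circ}_{a,a'}$ dominates $\cR^1_{g,4}$. This variety is rational over $\bQ$. The family of curves $C$ and the line bundle $\kappa\otimes\omega_f$ are defined over $\bQ$, and hence so is the induced morphism to $\cR_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
{\bf (i)} We first construct a point of $B$. Put $M:=\eta\otimes A$ and
$$V^+:=f_*M,\qquad V^-:=f_*\bigl(M(-D)\bigr).$$
By (\ref{adjunction}) there is an isomorphism $M^2(-D)\cong\omega_f\otimes H^m$. Together with the trace map $\tr:f_*\omega_f\rightarrow\cO_{\bP^1}$, it defines a symmetric form $q(w,w'):=\tr(ww')$ on the generic fibre of $V^+$. By duality for the finite map $f$, the pairing $q:V^+\times V^-\rightarrow\cO(m)$ is perfect. Since $E_i$ is contracted to $(t_i,x_i)$, we have
\begin{equation}\label{fibres}
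D_i\leq f^*(t_i)\qquad\mbox{ and }\qquad D_i\leq(x_{|C})^*(x_i).
\end{equation}
The first inequality and $\deg D_i=2$ show that $V^+/V^-\cong\bigoplus\bC_{t_i}^{\oplus2}$. By Lemma \ref{lattice}, the bundles $V^{\pm}$ come from a quadratic bundle $V\cong V_{a,a'}$ and isotropic lines $\ell_i$. We get a point $(t_i,\ell_i,x_i)_{i=1}^N\in B$, whose associated surface is $S$. Let $\cW$ be its symplectic bundle.

\medskip
\noindent{\bf (ii)} Next we embed $f_*\eta$ in $\cW$. Tensor the sequence $0\rightarrow A^{-1}\rightarrow U\otimes\cO_C\rightarrow A\rightarrow0$ with $M$ and push it forward, to obtain
$$0\longrightarrow f_*\eta\longrightarrow U\otimes V^+\longrightarrow f_*(M\otimes A)\longrightarrow0.$$
The induced map $f_*\eta\rightarrow(U/x_i)\otimes V^+$ is multiplication by the section of $A$ with divisor $(x_{|C})^*(x_i)$. By the second inequality in (\ref{fibres}), near $t_i$ it takes values in $(U/x_i)\otimes V^-$. So $\Lambda:=f_*\eta$ is contained in the kernel $\cW$ of (\ref{defW}). It is a subbundle, because $\cW/\Lambda\subseteq f_*(M\otimes A)$ is torsion free.

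Choose a basis $u_1,u_2$ of $U$ with determinant $1$, and let $y\in\bC(C)$ be the function such that $u_1+yu_2$ spans $A^{-1}$. The generic fibre of $\Lambda$ consists of the vectors $u_1\otimes w+u_2\otimes yw$, with $w$ a rational section of $M$. The product of two such vectors is
$$q(w,yw')-q(yw,w')=\tr(yww')-\tr(yww')=0.$$
Thus $\Lambda$ is Lagrangian.

\medskip
\noindent{\bf (iii)} We check that $\Lambda$ gives a point of $Z$. Fix an isomorphism $\Lambda\cong\bigoplus_{i=1}^4\cO(l_i)$ and let $\Lambda_j$ be the sum of the first $j$ summands. The symplectic form identifies $\Lambda_{j-1}^{\perp}/\Lambda$ with $(\Lambda/\Lambda_{j-1})^{\vee}(m)$. Hence there is an exact sequence
$$0\longrightarrow\bigoplus_{i=1}^4\cO(l_i-l_j)\longrightarrow\Lambda_{j-1}^{\perp}(-l_j)\longrightarrow\bigoplus_{i=j}^4\cO(m-l_i-l_j)\longrightarrow0.$$
By (\ref{degrees}), all the line bundles appearing here have degree at least $-1$. So (\ref{vanishing}) holds for $j=1,\ldots,4$, and the inclusions $\cO(l_j)\rightarrow\cW$ define a point $z\in Z$.

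\medskip
\noindent{\bf (iv)} It remains to identify the curve and the line bundle attached to $z$. Let $t\in\bP^1$ be general and write $f^{-1}(t)=\{p_1,\ldots,p_4\}$. The lines $x(p_j)\subseteq U$ are distinct, because $C$ is embedded in $S$. At a point $p\in\pi^{-1}(t)$, the two Lagrangian subspaces of $\cW_t=U\otimes\bigoplus_jM_{p_j}$ are
$$\Lambda_t=\bigoplus_{j=1}^4x(p_j)\otimes M_{p_j}\qquad\mbox{ and }\qquad\cF_p=\bigoplus_{j=1}^4x(p)\otimes M_{p_j}.$$
They are transverse unless $p$ is one of the points $p_j$. In that case they meet in the summand $x(p_j)\otimes M_{p_j}=\eta_{p_j}$ of $\Lambda_t$. Therefore $\det\phi$ is non-zero and vanishes along $C$. Its divisor is linearly equivalent to $C$, so it equals $C$.

The evaluation map $f^*f_*(\eta^{-1}\otimes\omega_f)\rightarrow\eta^{-1}\otimes\omega_f$ is surjective. Its dual exhibits $\eta\otimes\omega_f^{-1}$ as a line subbundle of $f^*f_*\eta$, whose fibre at a general point $p\in C$ is the summand $\eta_p$. This subbundle agrees with $\kappa$ generically, hence everywhere. We conclude that $\kappa\otimes\omega_f\cong\eta$. Thus $z\in Z^{\circ}_{a,a'}$ and $\psi_{a,a'}(z)=[f,\eta]$.
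\end{proof}

\begin{rem}
The tangent space at $\Lambda$ to the family of Lagrangian subbundles of $\cW$ is $H^0\bigl(\bP^1,(\Sym^2\Lambda^{\vee})(m)\bigr)$. By (\ref{degrees}) it has dimension $10+5(n-2k)$, which is $10$ for odd $g$ and $15$ for even $g$. So all but a bounded number of the moduli come from the $N$ points on the fourfold $Q(V)\times\bP(U)$. The formula also shows why the degree of $A$ matters: it would be negative for a pencil of degree greater than $\frac n2+1$. When $\epsilon=0$ and $g\equiv1\pmod4$, we have $\cW\cong\cO(-\frac k2)^{\oplus8}$, and $\Lambda$ is simply a point of the Lagrangian Grassmannian $LG(4,8)$.
\end{rem}

\section{Trigonal curves with two points of order two}

The passage from Theorem \ref{hurwitz} to trigonal curves is a matter of group theory, in the spirit of the polygonal constructions of \cite{R} and \cite{D3}. Write $W(D_3)=K\rtimes S_3\cong S_4$, where $K\cong(\bZ/2\bZ)^2$ is the group of even sign changes, and set $G:=K^2\rtimes S_3$. The even sign changes in $W(D_4)$ form, modulo $\pm1$, another copy of $K$, on which $S_4$ acts through $S_3$. Hence
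$$W(D_4)/\{\pm1\}\cong K\rtimes S_4\cong G.$$
Under this isomorphism, the reflections correspond bijectively to the conjugates in $G$ of the transpositions of $S_3$.

\begin{proof}[Proof of Corollary \ref{klein}]
Let $T$ have genus $g+1$, so that there are $2n$ branch points. We may assume that they lie in $\bA^1$. Choose generators $\alpha,\beta$ of $\Gamma$. As in Subsection \ref{sub:monodromy}, each of them defines a monodromy representation in $W(D_3)$ lifting that of $T\rightarrow\bP^1$. Together they give a representation $\rho$ in $G$, whose local monodromies are conjugate to transpositions.

We claim that $\rho$ is onto. Otherwise its image meets $K^2$ in a proper $S_3$-submodule. This submodule is killed by one of the three non-zero equivariant maps $K^2\rightarrow K$. The monodromy group of one of $\alpha$, $\beta$ and $\alpha\otimes\beta$ is then a complement of $K$ in $W(D_3)$, hence conjugate to $S_3$. That line bundle is therefore trivial, a contradiction.

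Lift the local monodromies of $\rho$ to reflections in $W(D_4)$. Their product is $\pm1$, and the group they generate maps onto $G$, so it acts transitively on the four letters and has order at least $96$. They therefore define a point $[f,\eta]$ of $\cH^0_g\sqcup\cH^1_g$. Here $\eta$ is non-trivial, since for trivial $\eta$ the monodromy group has order $24$.

Conversely, a point $[f,\eta]$ whose monodromy group maps onto $G$ determines a Galois $G$-cover $X\rightarrow\bP^1$. From it we recover $T$ as the quotient of $X$ by $K^2\rtimes\langle\tau\rangle$, with $\tau$ a transposition. The four characters of this subgroup which are trivial on $\tau$ define unramified covers of $T$, and these make up $\Gamma$. The assignment $[f,\eta]\mapsto[T\rightarrow\bP^1,\Gamma]$ commutes with the action of the braid group, so it is a morphism between finite \'etale covers of the configuration space. It is defined on a union of components of $\cH^0_g\sqcup\cH^1_g$, and we have seen that it is surjective. Theorem \ref{hurwitz} now applies.
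\end{proof}

\end{document}
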